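\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\YY{\mathcal{Y}}

\title{On even periods of $p$-adic Browkin continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11J70, 11D88, 11Y65.}
\keywords{$p$-adic continued fractions, period length, square roots.}

\begin{document}

\begin{abstract}
The periodicity of square roots is a classical feature of real continued fractions which is only partly understood for Browkin's $p$-adic algorithm. Capuano, Murru and Terracini found infinitely many square roots of integers with Browkin expansion of period $2^n$. Barbero, Murru and Urani extended this to all even periods, using Dirichlet's theorem on primes and a density argument. In this paper we give a short, self-contained proof of both results, which needs only $2\times 2$ matrices and Euler's theorem. For every odd prime $p$ and all $k,t\geq 1$ with $(p,t)\neq(3,1)$, we obtain infinitely many integers $m$ prime to $p$ such that $p^k\sqrt m$ has period exactly $2t$. We also check that the excluded case is a true exception.
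\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, every real quadratic irrational has a periodic continued fraction. In $\QQ_p$ the expansion of a number depends on the choice of a substitute for the integral part, and several algorithms are in use, due among others to Schneider \cite{Sch}, Ruban \cite{Rub} and Browkin \cite{Browkin78}. Browkin's algorithm, defined for odd $p$, terminates on every rational number, but it is not known which quadratic irrationals it expands periodically. We refer to \cite{Romeo} for a survey. \\

A more accessible question asks which period lengths occur for square roots of integers. Bedocchi \cite{Bedocchi1989, Bedocchi1990, Bedocchi1993} showed that each odd length occurs at most finitely often, and gave infinite families of periods $2$, $4$ and $6$. The main theorem of Capuano, Murru and Terracini \cite[Theorem 5.19]{CMT} states that, given $n,k\geq 1$, the number $p^k\sqrt m$ has period $2^n$ for infinitely many integers $m$ prime to $p$. Their proof has two parts. The first completes a so-called \emph{nice} continued fraction of length $t$ to infinitely many square roots of period $2t$, and the second constructs nice continued fractions whose length is a power of $2$. Recently Barbero, Murru and Urani \cite{BMU} replaced the second part by a construction valid for every length, and so reached all even periods. They use Dirichlet's theorem on primes in arithmetic progressions, the lifting-the-exponent lemma and the density modulo $1$ of the multiples of an irrational number. \\

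In this paper we show that no separate construction is needed, because the completion step can be iterated. Starting from a suitable sequence $(a_0,\ldots,a_{t-1})$, which we call a \emph{seed}, Euler's theorem provides infinitely many $c$ such that
\[
[0,a_0,\overline{a_1,\ldots,a_{t-1},2c,a_{t-1},\ldots,a_1,2a_0}]
\]
has the form $p^k\sqrt m$. This is a special case of the first part of the argument of \cite{CMT}, and we prove it directly. Our new observation is that, for $t\geq 2$ and \emph{with the same $c$}, the sequence
\[
(p^{-k},c,a_{t-1},\ldots,a_0)
\]
is a seed of length $t+2$. Induction then gives every even period, for every $k\geq 1$ (Theorem \ref{teo:main}).

The only case left out is period $2$ for $p=3$. It is formally included in the statement of \cite[Theorem 5.19]{CMT}, although the proof there does not cover it and the conjectures of that paper exclude it. In Section \ref{sec:three}, which is not used in the proof of Theorem \ref{teo:main}, we verify that the statement is false in this case.

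\section{Preliminaries and notation}\label{sec:pre}

In this section we describe the algorithm and collect the standard facts that we need.

Let $p$ be an odd prime. We write $v_p$ for the $p$-adic valuation, and $|\cdot|_p$ and $|\cdot|_\infty$ for the $p$-adic and the Euclidean absolute value. Let $R=\ZZ[1/p]$. The units of $R$ are the numbers $\pm p^j$ with $j\in\ZZ$, and for nonzero $x\in R$ the integer $\tilde x=xp^{-v_p(x)}$ is prime to $p$. Put
\[
\YY=R\cap\left(-\frac p2,\frac p2\right),\qquad \YY^*=\{a\in\YY : |a|_p>1\}.
\]
The set $\YY$ is a system of representatives for $\QQ_p/p\ZZ_p$, and we denote by $s(\alpha)\in\YY$ the representative of $\alpha\in\QQ_p$. The \emph{Browkin continued fraction} ($BCF$) $[a_0,a_1,\ldots]$ of $\alpha$ is defined by
\[
\alpha_0=\alpha,\qquad a_n=s(\alpha_n),\qquad \alpha_{n+1}=\frac1{\alpha_n-a_n},
\]
the process stopping if $\alpha_n=a_n$. By its \emph{period} we mean the least eventual period of the sequence $(a_n)$. Since $s(-\alpha)=-s(\alpha)$, the period of a square root does not depend on its sign.

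To a finite sequence we attach the matrix
\[
M(a_0,\ldots,a_n)=\begin{pmatrix}a_0&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}
=\begin{pmatrix}A_n&A_{n-1}\\B_n&B_{n-1}\end{pmatrix}.
\]
It has determinant $(-1)^{n+1}$, and reversing the sequence transposes it. As usual,
\begin{equation}\label{eq:moebius}
[a_0,\ldots,a_n]=\frac{A_n}{B_n},\qquad [a_0,\ldots,a_n,x]=\frac{A_nx+A_{n-1}}{B_nx+B_{n-1}},
\end{equation}
whenever the left-hand sides are defined. Both $A_n$ and $B_n$ satisfy $X_n=a_nX_{n-1}+X_{n-2}$. Hence, if all the $a_i$ lie in $\YY^*$, the ultrametric inequality gives by induction
\begin{equation}\label{eq:norms}
|A_n|_p=|a_0\cdots a_n|_p,\qquad |B_n|_p=|a_1\cdots a_n|_p.
\end{equation}

\begin{lemma}\label{lem:expansion}
If $a_0,a_1,\ldots\in\YY^*$, then $[a_0,a_1,\ldots]$ converges in $\QQ_p$ and is the $BCF$ of its limit $\alpha$. Moreover, the $BCF$ of $1/\alpha$ is $[0,a_0,a_1,\ldots]$.
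\end{lemma}

\begin{proof}
Consecutive convergents differ by $\pm1/(B_nB_{n-1})$, which tends to $0$ by \eqref{eq:norms}. In the same way each tail $[a_n,a_{n+1},\ldots]$ has a limit $\alpha_n$, and $|\alpha_n|_p=|a_n|_p>1$ by \eqref{eq:norms}. Since $\alpha_n=a_n+1/\alpha_{n+1}$, we get $s(\alpha_n)=a_n$. Finally, $s(1/\alpha)=0$.
\end{proof}

\section{Periodicity of square roots}\label{sec:sqrt}

In this section we prove the main theorem. We fix an integer $k\geq1$ and work with the following subclass of the nice continued fractions of \cite[Definition 5.2]{CMT}.

\begin{definition}\label{def:seed}
Let $a_0,\ldots,a_{t-1}\in\YY^*$, and write
\[
M(a_0,\ldots,a_{t-1})=\begin{pmatrix}A&A'\\B&B'\end{pmatrix}.
\]
We call $(a_0,\ldots,a_{t-1})$ a \emph{seed} of length $t$ if:
\begin{itemize}
\item[a)] $|a_0|_p=p^k$ and $|a_0|_\infty<\frac p4$;
\item[b)] $|A|_\infty>1$ and $|A'|_\infty<\frac p4|A|_\infty$;
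\item[c)] $B$ is a unit of $R$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:start}
Consider the following three sequences, adapted from \cite[Section 5.2]{CMT}:
\begin{align*}
M(1+p^{-k})&=\begin{pmatrix}1+p^{-k}&1\\1&0\end{pmatrix},\\
M(p^{-k},\,p^{-1})&=\begin{pmatrix}1+p^{-k-1}&p^{-k}\\p^{-1}&1\end{pmatrix},\\
M(p^{-k},\,p^{-1}-1,\,p^{-1}+1)&=\begin{pmatrix}1+p^{-1}+p^{-k-2}&1-p^{-k}+p^{-k-1}\\p^{-2}&p^{-1}-1\end{pmatrix}.
\end{align*}
The first is a seed for $p\geq5$, because $1+p^{-k}\leq\frac65<\frac p4$. The second is a seed for all odd $p$, because $p^{-k}<\frac p4$. So is the third, because $1+p^{-1}<\frac p2$ and $0<A'<1\leq\frac{p+1}4<\frac p4A$.
\end{example}

We now append a term to a seed so that the upper left entry of its matrix becomes a unit of $R$. Given a seed of length $t$, let $N$ run through the positive integers such that
\begin{equation}\label{eq:euler}
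p^N\equiv1\pmod{\tilde A^2}.
\end{equation}
By Euler's theorem there are infinitely many of them. For each one put
\begin{equation}\label{eq:UVc}
U=\frac{(-1)^{t+1}}{p^NB},\qquad V=(-1)^t\,\frac{1-p^{-N}}{A},\qquad c=\frac{U-A'}{A}.
\end{equation}
Note that $U$ is a unit of $R$ by c), and that $V\in R$ by \eqref{eq:euler}.

\begin{lemma}\label{lem:c}
We have
\begin{equation}\label{eq:matrix}
M(a_0,\ldots,a_{t-1},c)=\begin{pmatrix}U&A\\V&B\end{pmatrix}.
\end{equation}
If $N$ is large enough, then $c,2c\in\YY^*$ and $|c|_p>|a_i|_p$ for $0\leq i<t$.
\end{lemma}

\begin{proof}
The matrix on the left has first row $(cA+A',A)=(U,A)$ and lower right entry $B$. Its determinant is $(-1)^{t+1}=UB-AV$, so the remaining entry is $V$. This proves \eqref{eq:matrix}. As $M(a_0,\ldots,a_{t-1})$ is invertible over $R$, it follows that $M(c)$ has entries in $R$, that is, $c\in R$.

When $N\to\infty$ we have $|U|_p\to\infty$ and $|U|_\infty\to0$. Hence $|c|_p\to\infty$, while $|c|_\infty$ tends to $|A'/A|_\infty$, which is less than $\frac p4$ by b).
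\end{proof}

We use \eqref{eq:matrix} twice. The first application produces square roots, and is an explicit special case of \cite[Theorem 5.6]{CMT}.

\begin{proposition}\label{prop:root}
Let $(a_0,\ldots,a_{t-1})$ be a seed. For every large $N$ satisfying \eqref{eq:euler},
\[
\beta=[0,a_0,\overline{a_1,\ldots,a_{t-1},2c,a_{t-1},\ldots,a_1,2a_0}]
\]
is a $BCF$ of period $2t$, and $\beta^2=p^{2k}m$, where $m=(1-p^N)/\tilde A^2$ is an integer prime to $p$.
\end{proposition}

For $t=1$ the repeated block is understood to be $2c,2a_0$.

\begin{proof}
We have $2a_0\in\YY^*$ by a) and $2c\in\YY^*$ by Lemma \ref{lem:c}, so this is the $BCF$ of $\beta$ by Lemma \ref{lem:expansion}. The repeated block has length $2t$, and its term $2c$ is $p$-adically larger than all the others. Therefore the period is exactly $2t$.

The tail of the expansion beginning with the last term $2a_0$ of the block equals $a_0+1/\beta$, so that
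\[
1/\beta=[a_0,\ldots,a_{t-1},2c,a_{t-1},\ldots,a_0,\beta].
\]
Since $M(2c)=M(c,0,c)$, formula \eqref{eq:matrix} and its transpose give
\[
M(a_0,\ldots,2c,\ldots,a_0)
=\begin{pmatrix}U&A\\V&B\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}U&V\\A&B\end{pmatrix}
=\begin{pmatrix}2AU&S\\S&2BV\end{pmatrix},
\]
with $S=AV+BU$. By \eqref{eq:moebius} we obtain $S\beta+2BV=\beta(2AU\beta+S)$, whence
\[
\beta^2=\frac{BV}{AU}=\frac{B^2}{A^2}\,(1-p^N).
\]
Finally, $B$ is a unit and $|A/B|_p=|a_0|_p=p^k$ by \eqref{eq:norms}, so $B/A=\pm p^k/\tilde A$. Thus $\beta^2=p^{2k}m$, and $m$ is an integer prime to $p$ by \eqref{eq:euler}.
\end{proof}

The second application produces a longer seed.

\begin{proposition}\label{prop:step}
Let $(a_0,\ldots,a_{t-1})$ be a seed with $t\geq2$. For every large $N$ satisfying \eqref{eq:euler}, the sequence $(p^{-k},c,a_{t-1},\ldots,a_0)$ is a seed of length $t+2$.
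\end{proposition}

\begin{proof}
All the terms lie in $\YY^*$ by Lemma \ref{lem:c}, and a) is clear. Transposing \eqref{eq:matrix}, we find
\[
M(p^{-k},c,a_{t-1},\ldots,a_0)
=\begin{pmatrix}p^{-k}&1\\1&0\end{pmatrix}\begin{pmatrix}U&V\\A&B\end{pmatrix}
=\begin{pmatrix}A+p^{-k}U&B+p^{-k}V\\U&V\end{pmatrix}.
\]
Condition c) holds because $U$ is a unit. Since $|A|_\infty>1$ and $|U|_\infty\to0$, we have $|A+p^{-k}U|_\infty>1$ for large $N$. Moreover $|V|_\infty<1$ by \eqref{eq:UVc}. As $B$ is a unit and $t\geq2$, formula \eqref{eq:norms} gives $|B|_\infty=1/|B|_p\leq 1/p$. Using $p^2>8$, we conclude that
\[
|B+p^{-k}V|_\infty<\frac2p<\frac p4<\frac p4\,|A+p^{-k}U|_\infty,
\]
which proves b).
\end{proof}

Together, the two propositions give the main theorem.

\begin{theorem}\label{teo:main}
Let $p$ be an odd prime and let $k,t\geq1$, with $(p,t)\neq(3,1)$. Then, for infinitely many integers $m$ prime to $p$, the number $p^k\sqrt m$ lies in $\QQ_p$ and its $BCF$ has period $2t$. In particular, this holds for the period $2^n$ whenever $n\geq1$ and $(p,n)\neq(3,1)$.
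\end{theorem}

\begin{proof}
Example \ref{ex:start} gives seeds of lengths $2$ and $3$, and of length $1$ if $p\geq5$. By Proposition \ref{prop:step} and induction, there is a seed of every length $t\geq2$. Now apply Proposition \ref{prop:root} to a seed of length $t$; different exponents $N$ give different integers $m$.
\end{proof}

\begin{example}
Let $p=3$ and $k=1$. The seed $\left(\frac13,\frac13\right)$ has $\tilde A=10$, and we may take $N=20$. Then $c=-38742049/3^{17}$, and Proposition \ref{prop:root} gives
\[
3\sqrt{-34867844}=\pm\left[0,\tfrac13,\overline{\tfrac13,2c,\tfrac13,\tfrac23}\right].
\]
This is the number $66\sqrt{-72041}$ considered in \cite[Example 5.12]{CMT}. The same $c$ gives the seed $\left(\frac13,c,\frac13,\frac13\right)$, for which $\tilde A=10\cdot3^{18}-1$. Hence $3\sqrt{1-3^N}/(10\cdot3^{18}-1)$ is a square root of an integer and has period $8$, for every large $N$ such that $(10\cdot3^{18}-1)^2$ divides $3^N-1$.
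\end{example}

\subsection{Comparison with the earlier proofs}

Both earlier proofs rest on \cite[Theorem 5.6]{CMT}, and we owe the choice of $c$ to the proof of that theorem. For seeds, its auxiliary divisor $q$ and its divisibility computations reduce to the identity \eqref{eq:matrix}.

The main difference is the supply of sequences. In \cite[Lemma 5.16 and Proposition 5.17]{CMT} they come from a doubling construction, whose analysis requires four identities for convergents, the solution of a system of four recurrences, and estimates for the resulting polynomials. In \cite[Section 3]{BMU} the last term is chosen so that $\tilde A=\pm r^e$. There the prime $r$ comes from Dirichlet's theorem, the exponent $e$ from the density of an irrational rotation, and the required congruence modulo $r^{2e}$ from lifting the exponent. Example \ref{ex:start} and Proposition \ref{prop:step} replace either argument. The method of \cite{BMU} also shows that all terms but the last of a nice continued fraction can be prescribed, subject only to the conditions on $a_0$. We neither need nor recover this additional fact.

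\section{The exceptional case}\label{sec:three}

In this section we show that the restriction $(p,t)\neq(3,1)$ cannot be removed, even if $k=0$ is allowed. The first paragraph of the proof is the usual argument for Galois' theorem on purely periodic expansions; see \cite{Bedocchi1988} and \cite[Section 3]{CMT} for its $p$-adic form.

\begin{proposition}\label{prop:three}
No square root of an integer in $\QQ_3$ has a $BCF$ of period $2$.
\end{proposition}

\begin{proof}
Suppose that $\delta=[a_0,a_1,\ldots]$, with complete quotients $\alpha_n$, has period $2$ and that $\delta^2=D\in\ZZ$. Rational numbers have a finite $BCF$ \cite{Browkin78}, so $\delta$ is irrational. After a change of sign we may assume $a_0\in\{0,1\}$. Let $\sigma$ be the conjugation of $\QQ(\delta)$ and put $\gamma_n=-1/\sigma(\alpha_{n+1})$. Then $\gamma_0=a_0+\delta$ and $\gamma_n=a_n+1/\gamma_{n-1}$ for $n\geq 1$. Modulo $\ZZ_3$ we have $\gamma_1\equiv2a_1$ if $a_0=0$, and $\gamma_1\equiv a_1$ if $a_0=1$, so $|\gamma_1|_3>1$. By induction, $|\gamma_n|_3>1$ and $s(\gamma_n)=a_n$ for $n\geq2$. For these $n$, therefore, $\alpha_{n+1}$ determines $a_n$ and hence $\alpha_n$. Thus the equality $\alpha_n=\alpha_{n+2}$, valid for large $n$, descends to $\alpha_2=\alpha_4$.

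Put $C=D-a_0^2$ and $b=a_1C-a_0$. The number $x=1/\alpha_2=(\delta-b)/C$ satisfies $1/x=a_2+1/(a_3+x)$, that is, $x^2+a_3x-a_3/a_2=0$. Taking its trace and norm, we find $a_3=2b/C$ and $a_3/a_2=(D-b^2)/C^2$. Hence $a_2a_3=4b^2/(D-b^2)$, and $|a_2a_3|_\infty<\frac94$ implies
\begin{equation}\label{eq:small}
7b^2<9|D|_\infty.
\end{equation}

Assume $a_0=0$, and write $D=3^{2k}m$ with $3\nmid m$. Then $|a_1|_3=3^k$, so $|a_1|_\infty\geq3^{-k}$ and $b^2=a_1^2D^2\geq|mD|_\infty$. By \eqref{eq:small} we get $m=\pm1$. This is impossible, because $\delta$ is irrational and $-1$ is not a square in $\QQ_3$.

Assume $a_0=1$, and let $j=v_3(\delta-1)=v_3(C)=-v_3(a_1)\geq1$, so that $b\in\ZZ$. From $(2a_1-a_3)C=2$ we see that $C$ divides $2$ in $R$, whence $|D|_\infty\leq2\cdot3^j+1$. Since $v_3(\delta-b)=v_3(Cx)>j$, we have $v_3(b-1)=j$, whence $|b|_\infty\geq3^j-1$. Now \eqref{eq:small} forces $j=1$ and $b=-2$. Then $a_1C=-1$ gives $D-1=\pm3$, while $\delta\equiv b\pmod 9$ gives $D\equiv4\pmod9$. So $D=4$, contradicting the irrationality of $\delta$.
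\end{proof}

\end{document}
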